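\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[A second-order Poincar\'e inequality by random restrictions]{The discrete second-order Gaussian Poincar\'e inequality\\ by random restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short elementary proof is given of the second-order Gaussian Poincar\'e inequality of Eichelsbacher, Redno\ss, Th\"ale and Zheng, which bounds the Kolmogorov distance between a functional of infinitely many Rademacher variables and a Gaussian variable. Stein's method is carried out conditionally on a random restriction of the coordinates, and no chaos expansion, semigroup or unbounded operator is needed. All five constants become smaller, the domain assumptions disappear, and one of the five error terms turns out to be dominated by two of the others. As applications, the Berry--Esseen bounds for weighted $2$-runs and for subgraph counts in the Erd\H{o}s--R\'enyi graph are recovered from one short computation.
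\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and applications}

A second-order Poincar\'e inequality bounds the distance of a random variable from the Gaussian law by moments of its first two derivatives. Such inequalities originate with Chatterjee \cite{Cha09}, and the Malliavin--Stein method has carried them to Gaussian fields \cite{NPR09}, Poisson processes \cite{LPS} and Rademacher sequences \cite{KRT}. For a standardized Rademacher functional $F$ and a standard Gaussian variable $N$, Eichelsbacher, Redno\ss, Th\"ale and Zheng \cite[Theorem 4.1]{ERTZ} proved that the Kolmogorov distance $d_K(F,N):=\sup_z|\PP(F\le z)-\PP(N\le z)|$ satisfies
\begin{equation}\label{old}
d_K(F,N)\le \frac{\sqrt{15}}2\sqrt{B_1}+\frac{\sqrt3}2\sqrt{B_2}+2\sqrt{B_3}+2\sqrt6\sqrt{B_4}+2\sqrt3\sqrt{B_5},
\end{equation}
provided that $F$ and certain expressions built from it lie in the domains of the Malliavin operators. The $B_i$ are sums of moments of discrete gradients of $F$, recalled in Section \ref{sec:main}. For a recent use of this inequality, see \cite{SuZheng}. We give a self-contained proof that
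\[
d_K(F,N)\le \sqrt{B_1}+\tfrac12\sqrt{B_2}+\sqrt{B_3}+2\sqrt{B_4}+\sqrt{B_5}
\]
for \emph{every} $F$ with mean zero and variance one, and that $B_4$ may be replaced by $\sqrt{B_2B_3}$.

The proof of \eqref{old} is divided between \cite{ERTZ} and \cite{KRT}. It integrates by parts against the weights $-D_kL^{-1}F$, which are defined by the chaos expansion. This calls for the operators $L$, $L^{-1}$ and $\delta$ and their domains. The operators then have to be removed from the bound again. To that end $DL^{-1}F$ and $D^2L^{-1}F$ are written as integrals of the Ornstein--Uhlenbeck semigroup, Mehler's formula turns these into averages over a resampling of the coordinates, and the averages are estimated term by term.

Our observation is that these averages need never be formed. We resample first, \emph{fix the outcome}, and carry out the whole argument for that outcome. The weight is then $D_kF$ itself with all but finitely many coordinates frozen. It is bounded, and each of its gradients is either zero or a frozen second gradient of $F$. Consequently no question of domains arises, and one pointwise estimate controls both error terms in Stein's method. The outcome is integrated out at the end, and the Cauchy--Schwarz inequality produces $B_1,\dots,B_5$.

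The ingredients that remain are known, although we prove all of them. The covariance identity in Lemma \ref{lem:cov} is a form of Chatterjee's \cite[Lemma 2.3]{Cha08}, which underlies the Kolmogorov bounds of \cite{LRP,SZ25}. Its coupling is the one in Mehler's formula \cite{KRT,Pri}. The use of monotonicity in Stein's equation is due to Shao and Zhang \cite{SZ19} and was adapted to difference operators in \cite{LRPY,ERTZ}. In particular, inequality \eqref{chain} below and the resulting split into two error terms are those of \cite{ERTZ}. Among later work, D\"obler \cite{Dob} obtains Malliavin--Stein and Clark--Ocone bounds on general product spaces. Trauthwein and Yukich \cite{TY} prove a five-term Poisson analogue of \eqref{old} by Malliavin calculus, with products of separate $L^4$-norms in place of the mixed moments in $B_1$ and $B_2$.

\subsection{Application to infinite weighted $2$-runs}

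The bound obtained just before the Cauchy--Schwarz step, Theorem \ref{thm:res}, is easy to evaluate directly. We illustrate this with the two applications that receive separate chaos computations in \cite{ERTZ}. The first is \cite[Theorem 1.1]{ERTZ}; for smooth test functions the same rate appears in \cite{NPR10}.

\begin{theorem}\label{thm:runs}
Let $(\xi_i)_{i\in\Z}$ be independent Bernoulli variables with parameter $1/2$, let $0\ne\alpha\in\ell^2(\Z)$, and put $G:=\sum_i\alpha_i(\xi_i\xi_{i+1}-\frac14)$. Then, with absolute implied constants,
\[
d_K\Big(\frac{G}{\sqrt{\var G}},N\Big)=\cO\Big(\frac{\|\alpha\|_{\ell^4}^2}{\var G}\Big)=\cO\Big(\frac{\|\alpha\|_{\ell^4}^2}{\|\alpha\|_{\ell^2}^2}\Big).
\]
\end{theorem}

\subsection{Application to the Erd\H{o}s--R\'enyi random graph}

Write $v_H$ and $e_H$ for the numbers of vertices and edges of a graph $H$. Fix a graph $\Gamma$ with $e_\Gamma\ge1$, let $Z$ count its copies in $\mathbf G(n,p)$, and set
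\[
q:=1-p,\qquad \psi:=\min\{n^{v_H}p^{e_H}:H\subset\Gamma,\ e_H\ge1\}.
\]

\begin{theorem}\label{thm:graphs}
For $n\ge v_\Gamma$ and $0<p<1$, with an implied constant depending only on $\Gamma$,
\[
d_K\Big(\frac{Z-\E Z}{\sqrt{\var Z}},N\Big)=\cO\big((q\psi)^{-1/2}\big).
\]
\end{theorem}

This theorem is due to Privault and Serafin \cite{PS}, and other proofs are given in \cite{ER} and \cite[Section 6]{ERTZ}. Here all the terms to be estimated are non-negative, and it is enough to count overlapping copies of $\Gamma$.

\medskip

Section \ref{sec:prelim} introduces random restrictions. Section \ref{sec:stein} combines them with Stein's method, and Section \ref{sec:main} deduces the second-order Poincar\'e inequality. The last two sections are needed only for Theorems \ref{thm:runs} and \ref{thm:graphs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $\X=(X_k)_{k\in\N}$ have independent coordinates with $\PP(X_k=1)=p_k\in(0,1)$ and $\PP(X_k=-1)=q_k:=1-p_k$. Put $\sigma_k:=\sqrt{p_kq_k}$, and let $Y_k:=(X_k-\E X_k)/(2\sigma_k)$ be the standardized coordinates. We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$.

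A \emph{functional} $G$ is a measurable real function of $\X$. Setting $X_k$ to $\pm1$ gives functionals $G_k^\pm$, and the discrete gradient is
\[
D_kG:=\sigma_k(G_k^+-G_k^-).
\]
We call $G$ \emph{free of $X_k$} if $G_k^+=G_k^-$; for example, $D_kG$ is free of $X_k$. The $D_k$ commute, and each is bounded on $L^2$ because $\E G^2=p_k\E(G_k^+)^2+q_k\E(G_k^-)^2$. Averaging over $X_k$ shows that
\begin{equation}\label{ibp}
\E[u\,D_kG]=\E[u\,Y_kG]\qquad\text{for $u,G\in L^2$ with $u$ free of $X_k$.}
\end{equation}
If flipping $X_\ell$ changes $U$ by $s$ and $V$ by $t$, then it changes $UV$ by $Ut+Vs+st$. Hence
\begin{equation}\label{prod}
|D_\ell(UV)|\le|U\,D_\ell V|+|V\,D_\ell U|+\sigma_\ell^{-1}|D_\ell U\,D_\ell V|.
\end{equation}
The right-hand side also bounds $|D_\ell(|U|V)|$, since $\big|D_\ell|U|\big|\le|D_\ell U|$.

\subsection{Random restrictions}

Fix $m\in\N$. Draw $\tau$ uniformly from $[0,1]$, and then put each $k\in\{1,\dots,m\}$ into a set $A$ independently with probability $\tau$. Let $\X^*$ be a copy of $\X$, with $A$, $\X$, $\X^*$ independent. Borrowing a term from the analysis of Boolean functions \cite{OD}, we call $\rho:=(A,\X^*)$ a \emph{random restriction}. Define
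\[
X_k^\rho:=\begin{cases}X_k,&k\in A,\\ X_k^*,&k\notin A,\end{cases}
\qquad\qquad G^\rho:=G(\X^\rho).
\]
Whatever $A$ is, $\X^\rho$ has the law of $\X$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{cs}
\E|U^\rho V|\le\|U\|_2\|V\|_2 .
\end{equation}
For fixed $\rho$, on the other hand, $G^\rho$ is a function of finitely many $X_k$. So it is a bounded functional, and
\begin{equation}\label{comm}
D_\ell(G^\rho)=\1_{\{\ell\in A\}}(D_\ell G)^\rho .
\end{equation}
We write $\E_\X$ and $\var_\X$ for mean and variance with $\rho$ fixed. Finally, $G_m:=\E[G\,|\,X_1,\dots,X_m]$. If $G\in L^2$, then $G_m\to G$ in $L^2$ by martingale convergence.

\begin{lemma}\label{lem:cov}
For functionals $F,G\in L^2$,
\[
\cov(F_m,G)=\sum_{k\le m}\E\big[(D_kF)^\rho\,D_kG\big].
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]^m$, let $\E_t$ be the expectation when each $k\le m$ is put into $A$ independently with probability $t_k$. The function $\phi(t):=\E_t[F^\rho G]$ is affine in each $t_k$, with $\phi(0,\dots,0)=\E F\,\E G$ and $\phi(1,\dots,1)=\E[F_mG]$.

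To find its slope in $t_k$, condition on $A\setminus\{k\}$ and on all $X_j,X_j^*$ with $j\ne k$. Then $F^\rho=\alpha(X_k^\rho)$ and $G=\beta(X_k)$ for two functions $\alpha,\beta$ on $\{-1,1\}$. Moving $k$ into $A$ changes the conditional mean of $F^\rho G$ by
\[
\cov\big(\alpha(X_k),\beta(X_k)\big)=\sigma_k^2\big(\alpha(1)-\alpha(-1)\big)\big(\beta(1)-\beta(-1)\big)=(D_kF)^\rho D_kG .
\]
Thus $\partial_k\phi(t)=\E_t[(D_kF)^\rho D_kG]$. Now integrate along the diagonal $t_1=\dots=t_m$.
\end{proof}

The next two estimates are the Efron--Stein inequality and the usual bound from the Skorohod isometry \cite[Proposition 9.3]{Pri}. We need the latter only for finite sums.

\begin{lemma}\label{lem:var}
Let $G,u_1,\dots,u_m\in L^2$ be functionals, with $u_k$ free of $X_k$. Then
\[
\var G\le\sum_\ell\E(D_\ell G)^2,\qquad
\E\Big(\sum_{k\le m}Y_ku_k\Big)^2\le\sum_{k\le m}\E u_k^2+\sum_{k,\ell\le m}\E(D_\ell u_k)^2 .
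\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:cov} and \eqref{cs} give $\cov(G_j,G)\le\sum_\ell\E(D_\ell G)^2$ for every $j$, and we let $j\to\infty$. For the second estimate, expand the square. The diagonal terms are $\E u_k^2$. For $k\ne\ell$, two applications of \eqref{ibp} give
\[
\E[Y_ku_kY_\ell u_\ell]=\E[Y_ku_\ell\,D_\ell u_k]=\E[D_ku_\ell\,D_\ell u_k]\le\tfrac12\E(D_ku_\ell)^2+\tfrac12\E(D_\ell u_k)^2.\qedhere
\]
\end{proof}

\section{A normal approximation bound for Rademacher functionals}\label{sec:stein}

Let $\varphi$ and $\Phi$ be the density and distribution function of $N$, and fix $z\in\R$. The continuous function $f(x):=\Phi(x\wedge z)(1-\Phi(x\vee z))/\varphi(x)$ solves Stein's equation
\begin{equation}\label{stein}
f'(x)=xf(x)-\Phi(z)+\1_{\{x\le z\}}
\end{equation}
for $x\neq z$, and we use \eqref{stein} to define $f'(z)$. We need one classical fact (see \cite[Lemma 2.3]{CGS}):
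\[
g(x):=xf(x)-\Phi(z)\quad\text{is increasing, with values in $[-1,0]$.}
\]
Indeed, $\theta(x):=x\Phi(x)/\varphi(x)=-1+\int_0^\infty se^{sx-s^2/2}\,ds$ is increasing and exceeds $-1$, while $xf(x)$ equals $(1-\Phi(z))\theta(x)$ for $x\le z$ and $-\Phi(z)\theta(-x)$ for $x\ge z$.

Put $h:=g+\1_{(z,\infty)}$. Then $|h|\le1$ and $|f'|\le1$. Over any interval, the increments of $g$ and of $\1_{(z,\infty)}$ lie in $[0,1]$. The increment of $f'$ is their difference and that of $h$ is their sum, so
\begin{equation}\label{osc}
|f'(y)-f'(x)|\le\min\{1,\,h(y)-h(x)\}\qquad\text{for }x\le y.
\end{equation}

The following bound takes the place of the Malliavin--Stein bound \cite[Theorem 3.1]{ERTZ}.

\begin{theorem}\label{thm:res}
Let $F$ be a functional with mean zero and variance one. Put $a_k:=D_kF$, $c_{k\ell}:=D_\ell D_kF$ and, for given $m$,
\begin{gather*}
M_{k\ell}:=|a_k^\rho\,c_{k\ell}|+|c_{k\ell}^\rho\,a_k|+\sigma_\ell^{-1}|c_{k\ell}^\rho\,c_{k\ell}|,\\
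Q_1:=\sum_\ell\E\Big(\sum_kM_{k\ell}\Big)^2,\qquad
Q_2:=\sum_k\sigma_k^{-2}\,\E(a_k^\rho a_k)^2,\qquad
Q_3:=\sum_{k,\ell}\sigma_k^{-2}\,\E M_{k\ell}^2 .
\end{gather*}
Then
\[
d_K(F,N)\le\sup_{m\in\N}\Big(\tfrac12\sqrt{Q_1}+\sqrt{Q_2}+\sqrt{Q_3}\Big).
\]
\end{theorem}

\begin{proof}
Since $F$ equals $F_k^+$ or $F_k^-$ and $h$ is increasing, \eqref{osc} yields
\begin{equation}\label{chain}
|D_kf(F)-f'(F)a_k|=\sigma_k\Big|\int_{F_k^-}^{F_k^+}\big(f'(x)-f'(F)\big)\,dx\Big|\le\sigma_k^{-1}a_k\,D_kh(F).
\end{equation}
Now fix $m$ and $\rho$, and define
\[
T:=\sum_{k\le m}a_k^\rho a_k,\qquad u_k:=\sigma_k^{-1}|a_k^\rho|\,a_k,\qquad S:=\sum_{k\le m}Y_ku_k .
\]
These functionals are square-integrable because each $a_k^\rho$ is bounded, and $u_k$ is free of $X_k$. Multiply \eqref{chain} by $|a_k^\rho|$, sum over $k\le m$, and use \eqref{ibp} and $|h|\le1$:
\[
\Big|\sum_{k\le m}\E_\X[a_k^\rho D_kf(F)]-\E_\X[f'(F)T]\Big|\le\sum_{k\le m}\E_\X[u_kD_kh(F)]=\E_\X[S\,h(F)]\le\sqrt{\E_\X S^2}.
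\]
By \eqref{osc}, $f'(F)$ takes values in an interval of length one. Its variance is thus at most $1/4$, and
\[
\big|\E_\X[f'(F)T]-\E[f'(F)]\,\E_\X T\big|\le\tfrac12\sqrt{\var_\X T}.
\]
Add the last two displays and average over $\rho$. Lemma \ref{lem:cov}, applied with $G=f(F)$ and with $G=F$, and Jensen's inequality give
\begin{equation}\label{key}
\big|\E[F_mf(F)]-\E[f'(F)]\,\E[F_mF]\big|\le\tfrac12\sqrt{\E\var_\X T}+\sqrt{\E S^2}.
\end{equation}
By \eqref{prod} and \eqref{comm}, both $|D_\ell(a_k^\rho a_k)|$ and $\sigma_k|D_\ell u_k|$ are at most $M_{k\ell}$. Applying Lemma \ref{lem:var} for each fixed $\rho$, we obtain
\[
\E\var_\X T\le Q_1,\qquad \E S^2\le Q_2+Q_3 .
\]
As $m\to\infty$, the left-hand side of \eqref{key} tends to $|\E[Ff(F)-f'(F)]|$. By \eqref{stein} this equals $|\PP(F\le z)-\Phi(z)|$.
\end{proof}

\section{The discrete second-order Gaussian Poincar\'e inequality}\label{sec:main}

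With $a_k=D_kF$, $c_{k\ell}=D_\ell D_kF$ and $\sigma_k^2=p_kq_k$, the five quantities in \eqref{old} are
\begin{gather*}
B_1:=\sum_{j,k,\ell}\|a_ja_k\|_2\,\|c_{j\ell}c_{k\ell}\|_2,\qquad
B_2:=\sum_{j,k,\ell}\frac{\E[c_{j\ell}^2c_{k\ell}^2]}{\sigma_\ell^2},\qquad
B_3:=\sum_k\frac{\E a_k^4}{\sigma_k^2},\\
B_4:=\sum_{k,\ell}\frac{\|a_k^2\|_2\,\|c_{k\ell}^2\|_2}{\sigma_k^2},\qquad
B_5:=\sum_{k,\ell}\frac{\E c_{k\ell}^4}{\sigma_k^2\sigma_\ell^2}.
\end{gather*}
They take values in $[0,\infty]$. The next theorem contains both parts of \cite[Theorem 4.1]{ERTZ}.

\begin{theorem}\label{thm:main}
Let $F$ be any functional with mean zero and variance one.
\begin{itemize}
\item[(1)] With $\widetilde B_4:=\min\{B_4,\sqrt{B_2B_3}\}$,
\begin{equation}\label{new}
d_K(F,N)\le\sqrt{B_1}+\tfrac12\sqrt{B_2}+\sqrt{B_3}+2\sqrt{\widetilde B_4}+\sqrt{B_5}.
\end{equation}
In particular, \eqref{old} holds.
\item[(2)] Suppose that $F$ depends only on $(X_k)_{k\in K}$, where $K\subset\N$ and $\kappa:=\sum_{k\in K}p_kq_k<\infty$. Then $\kappa B_3\ge1$. In particular,
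\[
d_K(F,N)\le\frac{\sqrt{15}}2\sqrt{B_1}+\frac{\sqrt3}2\sqrt{B_2}+4\sqrt\kappa\sqrt{B_3}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(1) For any functionals $U_k,V_k$, expanding the square and using \eqref{cs} gives
\[
\E\Big(\sum_k|U_k^\rho V_k|\Big)^2=\sum_{j,k}\E\big|(U_jU_k)^\rho\,V_jV_k\big|\le\sum_{j,k}\|U_jU_k\|_2\|V_jV_k\|_2 .
\]
Apply this to each of the three summands of $M_{k\ell}$. Minkowski's inequality then yields
\[
\sqrt{Q_1}\le2\sqrt{B_1}+\sqrt{B_2}.
\]
Likewise, \eqref{cs} and Minkowski's inequality give
\[
Q_2\le B_3,\qquad\sqrt{Q_3}\le2\sqrt{R}+\sqrt{B_5},\qquad\text{where }R:=\sum_k\sigma_k^{-2}\|a_k^2\|_2\Big\|\sum_\ell c_{k\ell}^2\Big\|_2 .
\]
The triangle inequality shows that $R\le B_4$. The Cauchy--Schwarz inequality in $k$, together with $c_{k\ell}=c_{\ell k}$, shows that $R\le\sqrt{B_3B_2}$. None of these bounds depends on $m$, so Theorem \ref{thm:res} gives \eqref{new}.

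(2) By Lemma \ref{lem:var} and the Cauchy--Schwarz inequality,
\[
d_K(F,N)\le1=\var F\le\sum_{k\in K}\sigma_k\cdot\sigma_k^{-1}\E a_k^2\le\sqrt{\kappa B_3}.\qedhere
\]
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] Since $2(B_2B_3)^{1/4}\le\sqrt{B_2}+\sqrt{B_3}$, the term $B_4$ never has to be computed:
\[
d_K(F,N)\le\sqrt{B_1}+\tfrac32\sqrt{B_2}+2\sqrt{B_3}+\sqrt{B_5}.
\]
\item[(ii)] In the notation of \cite{ERTZ}, the bound \eqref{old} is proved there under the assumptions that $F\in\mathbb D^{1,2}$, that $Ff_z(F)+\1_{\{F>z\}}\in\mathbb D^{1,2}$ for every $z$, and that $(pq)^{-1/2}DF|DL^{-1}F|\in\operatorname{Dom}(\delta)$. None of them is used here.
\item[(iii)] Part (2) shows that the right-hand sides in \cite[Theorems 3.1(3) and 4.1(2)]{ERTZ} are always at least $4$. The substance of the inequality thus lies in part (1).
\end{itemize}
\end{remark}

\section{Proofs I: Bernoulli polynomials and weighted $2$-runs}

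Take $p_k=p$ for all $k$, and put $q:=1-p$, $\sigma:=\sqrt{pq}$, $\xi_k:=(1+X_k)/2$ and $\xi_\gamma:=\prod_{k\in\gamma}\xi_k$. The index set may be any finite or countable set. Let $\cM$ be a family of $r$-element sets of indices, each index lying in finitely many of them. Call $(\gamma_1,\dots,\gamma_4)\in\cM^4$ a \emph{chain} if $\gamma_i\cap\gamma_{i+1}\ne\varnothing$ for $i=1,2,3$.

\begin{lemma}\label{lem:poly}
Suppose that $G:=\sum_{\gamma\in\cM}w_\gamma(\xi_\gamma-p^r)$, with real $w_\gamma$, converges in $L^2$ and has positive variance. Then
\[
d_K\Big(\frac G{\sqrt{\var G}},N\Big)\le\frac{6r^{3/2}\sqrt{q\Lambda}}{\var G},\qquad
\Lambda:=\sum_{\text{chains}}|w_{\gamma_1}\cdots w_{\gamma_4}|\,p^{|\gamma_1\cup\dots\cup\gamma_4|}.
\]
\end{lemma}

\begin{proof}
By scaling we may assume $\var G=1$. For $F=G$ we have $c_{kk}=0$ and
\[
a_k=\sigma\sum_{\gamma\ni k}w_\gamma\,\xi_{\gamma\setminus\{k\}},\qquad
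c_{k\ell}=\sigma^2\sum_{\eta\ni k,\ell}w_\eta\,\xi_{\eta\setminus\{k,\ell\}}\quad(k\ne\ell).
\]
So each of the three summands of $M_{k\ell}$ is bounded by a sum $\sigma^3\sum_{\gamma\ni k}\sum_{\eta\ni k,\ell}|w_\gamma w_\eta|\,\Pi_{\gamma\eta}$. Here $\Pi_{\gamma\eta}$ is a product of variables $\xi_i$ and $\xi_i^\rho$ in which every index of $(\gamma\cup\eta)\setminus\{k,\ell\}$ occurs. Given $A$, the pairs $(\xi_i,\xi_i^\rho)$ are independent, so such a product with $d$ distinct indices has mean at most $p^d$. Therefore
\[
\E[M_{j\ell}M_{k\ell}]\le9\sigma^6p^{-|\{j,k,\ell\}|}\sum|w_{\gamma_1}\cdots w_{\gamma_4}|\,p^{|\gamma_1\cup\dots\cup\gamma_4|},
\]
where the sum is over chains with $j\in\gamma_1\cap\gamma_2$, $\ell\in\gamma_2\cap\gamma_3$ and $k\in\gamma_3\cap\gamma_4$. A given chain allows at most $r$ values of each of $j,k,\ell$. Hence $Q_1\le9r^3q^3\Lambda$ and, taking $j=k$, $Q_3\le9r^2q^2\Lambda$. In $Q_2$ all four sets contain $k$ and only this index is omitted, so $Q_2\le r\sigma^2p^{-1}\Lambda=rq\Lambda$. Now apply Theorem \ref{thm:res}.
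\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:runs}]
We have $\xi_i\xi_{i+1}-\frac14=\frac14(X_i+X_{i+1}+X_iX_{i+1})$, and the variables $X_i$ and $X_iX_{i+1}$, $i\in\Z$, are orthonormal. So the series converges in $L^2$ and $\var G\ge\|\alpha\|_{\ell^2}^2/16$. Apply Lemma \ref{lem:poly} to the sets $\{i,i+1\}$ with weights $\alpha_i$. Up to translation there are $27$ chains, so H\"older's inequality gives $\Lambda\le27\|\alpha\|_{\ell^4}^4$.
\end{proof}

\section{Proofs II: Subgraph counts}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Deleting the isolated vertices of $\Gamma$ changes $Z$ by a deterministic factor and leaves $\psi$ unchanged, so assume that there are none. Apply Lemma \ref{lem:poly}, with all weights equal to one, to the family $\cM$ of edge sets of the copies of $\Gamma$ in $K_n$. Put $\mu:=n^{v_\Gamma}p^{e_\Gamma}$.

Let $U$ be a set of at most $3e_\Gamma$ edges. A non-empty $H\subset U$ lies in $\cO(n^{v_\Gamma-v_H})$ copies of $\Gamma$, and in none unless it is isomorphic to a subgraph of $\Gamma$. Sorting the copies $\gamma$ by $H=\gamma\cap U$ gives
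\[
\sum_{\gamma\in\cM:\ \gamma\cap U\ne\varnothing}p^{|\gamma\setminus U|}=\cO(\mu/\psi).
\]
Use this to sum successively over $\gamma_4$, $\gamma_3$ and $\gamma_2$, each time with $U$ the union of the preceding sets. The remaining sum over $\gamma_1$ is $\cO(\mu)$, so $\Lambda=\cO(\mu^4/\psi^3)$. By \cite[Lemma 3.5]{JLR}, $\var Z\ge c\,q\mu^2/\psi$ for some $c=c(\Gamma)>0$. Hence $\sqrt{q\Lambda}/\var Z=\cO((q\psi)^{-1/2})$.
\end{proof}

\end{document}
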